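# Exact multiplicity and stability of spatial solitons in channel waveguides with the cubic-quintic nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory, with no restriction on the power, of fundamental spatial solitons in planar waveguides that combine guiding channels with the cubic-quintic nonlinearity. It rests on an identity which writes the second variation of the energy as a sum of squares. A single-well channel of any shape, symmetric or not, carries exactly one nodeless soliton of each power. This soliton is nonlinearly stable, and its family has exactly one turning point, which separates "narrow" and "broad" beams. The same diagram holds for antisymmetric solitons in two sufficiently deep rectangular channels, at every separation. For $N$ weakly coupled channels we construct $5^N-1$ solitons and count their unstable eigenvalues. For $N=2$, this proves the existence of the eight species known from numerical work, gives their stability conditions, and identifies a range where the list is complete. Outside that range we find a ninth stable species. We also show that two species reported to be unstable throughout have stability windows.

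## I. Introduction and the model

A guiding channel in a medium with competing nonlinearities can trap two different beams with the same propagation constant. This bistability makes sets of such channels candidates for all-optical switching. With the cubic-quintic (CQ) nonlinearity, the field amplitude obeys

$$i\psi_z+\psi_{xx}=V(x)\psi-2|\psi|^2\psi+|\psi|^4\psi ,\tag{1}$$

which conserves the energy and the power $P=\int|\psi|^2dx$. For $V=0$, solitons exist for propagation constants $0<k<3/4$.

Bistability in one rectangular channel was found numerically by Gisin, Driben and Malomed [1]. Genoud, Malomed and Weishäupl [2] proved it for a delta-function channel, where the solutions are elementary functions. For extended wells, stability of the whole fundamental family was proved by McLeod, Stuart and Troy [3]; see also Ref. [4]. Those results concern even potentials and purely focusing nonlinearities, for which there is no turning point.

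Birnbaum and Malomed [5] studied two channels of depth $V_0$ and width $D$, separated by a barrier of thickness $L$:

$$V=-V_0\ \text{ for } L/2<|x|<D+L/2,\qquad V=0\ \text{ elsewhere}.\tag{2}$$

Their computations produced eight species of solitons, five stable and three unstable. Rigorous results for double wells cover the first symmetry-breaking bifurcation [6]. Recently, Curran *et al.* [7] analyzed a two-mode reduction of the CQ problem and justified it at small power. At higher powers, where the broad beams exist, their results for the full equation are numerical.

The aim of this work is to treat Eq. (1) at all powers, for a class of potentials much wider than (2). By a *channel* we mean a bounded, compactly supported potential $W\le0$, not zero almost everywhere, which is nonincreasing to the left of some point and nondecreasing to its right. Its depth is $V_0=\sup|W|$, and $-k_0<0$ is the lowest eigenvalue of $-\partial_x^2+W$. An *array* is $V=\sum_{j=1}^NW(x-x_j)$, with arbitrary gaps of length at least $L$ between the supports.

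Section II presents the types of solitons, Sec. III their stability, and Sec. IV the bifurcation diagrams. Section V lists what remains open. In logical order, Theorem 3 comes first, Theorem 1 is deduced from it in Sec. IV A, and the other theorems use Theorem 1. No numerical input is used.

## II. Basic types of spatial solitons in single- and multi-channel systems

A soliton is a solution $\psi=e^{ikz}u(x)$ with real nonzero $u\in H^1$. In terms of the intensity $\rho=u^2$, the stationary equation is $\hat L_-u=0$, and its linearization is $\hat L_+$, where

$$\hat L_-=-\partial_x^2+k+V-2\rho+\rho^2,\qquad \hat L_+=\hat L_-+4\rho(\rho-1).\tag{3}$$

The main role is played by the transverse *pressure*,

$$p=u'^2-(k+V)\rho+\rho^2-\tfrac13\rho^3,\qquad dp=-\rho\,dV .\tag{4}$$

It vanishes in the *tails*, i.e., beyond the outermost channel edges. There,

$$u'^2=\rho\left(k-\rho+\tfrac13\rho^2\right).\tag{5}$$

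Hence $k>0$, and the tails have no zeros. At the maximum of $\rho$ the stationary equation requires $(\rho-1)^2\le1+V_0-k$, so that

$$0<k\le1+V_0,\qquad \rho<\bar\rho\equiv1+\sqrt{1+V_0}.\tag{6}$$

For a positive soliton, $w=u'/u$ satisfies

$$w'=-\rho+\tfrac23\rho^2-p/\rho .\tag{7}$$

We first consider two settings.

(a) One channel on the whole line.

(b) The half-line $x>0$, with $u(0)=0$ and potential (2), where $L\ge0$ is arbitrary and $V_0\ge3/4+\pi^2/D^2$. Positive solutions are halves of antisymmetric two-channel solitons with one node. In this setting $P$ and $k_0$ refer to the half-line, and $k_0>V_0-\pi^2/D^2\ge3/4$.

In both settings $p$ starts from a nonnegative value, rises where $V$ falls, and then falls to zero. Thus $p\ge0$ and $p\not\equiv0$. Below, an overdot means $d/dP$.

**Theorem 1.** *In settings (a) and (b), there is exactly one positive soliton of each power $P>0$, and it depends smoothly on $P$. The family consists of three parts:*

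*(i) a narrow branch, where $\dot k>0$ and $k$ grows from $k_0$ to a value $k_*>3/4$;*

*(ii) one turning point, where $\dot k=0$ and $\ddot k<0$;*

*(iii) a broad branch, where $\dot k<0$ and $k\to3/4$ as $P\to\infty$.*

*The operator $\hat L_+$ is invertible on both branches. It has one negative eigenvalue on the narrow branch and none on the broad one. All these solitons are orbitally stable, in setting (b) against antisymmetric perturbations.*

For arrays, $k_0$ and $k_*$ will refer to one isolated channel, as will the narrow and broad solitons $u_n,u_b$ and their powers $P_n(k),P_b(k)$.

Fix $3/4<k<k_*$. A *code* assigns to each channel an entry $U_j\in\{0,\pm u_n,\pm u_b\}$, not all of them zero. If $k\le k_0$, only the entries $\pm u_b$ are allowed. Let $N_n$ and $N_b$ count the narrow and broad entries, and put $M=N_n+N_b$. Let $S$ be the number of sign changes in the code, empty channels being skipped.

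**Theorem 2.** *For large $L$, each code generates a locally unique soliton $u=\sum_jU_j(x-x_j)+o(1)$, the error being measured in $H^2$. It has $S$ zeros. The operator $\hat L_-$ has $S$ negative eigenvalues, and $\hat L_+$ has $N_n$ negative eigenvalues and a uniformly bounded inverse.*

*If $\max(1,k_0)<k<k_*$ and $L$ is large, every soliton without zeros inside the channels is one of these $5^N-1$ states.*

*Proof.* The construction is a standard gluing argument (cf. Ref. [8]), whose nondegeneracy hypothesis is supplied by Theorem 1. We use the following fact [9]. When finitely many decaying potentials are moved apart, the spectrum of the Schrödinger operator below the continuum converges, with multiplicities, to the union of the individual spectra. The eigenspaces approach the spans of the translated eigenfunctions.

The linearization for an occupied channel is invertible by Theorem 1. For an empty channel it is bounded below by $k-k_0>0$. Hence the linearization at $\sum U_j(x-x_j)$ has $N_n$ negative eigenvalues and a uniformly bounded inverse from $L^2$ to $H^2$. The residual of this sum tends to zero. The contraction principle therefore gives a solution, unique in a ball whose radius is independent of $L$.

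Within a large fixed distance of an occupied channel, $u$ has the sign of that entry. On each remaining interval $\rho$ is small, so $\hat L_-$ is positive there with Dirichlet conditions. Hence $u$ cannot vanish twice on such an interval, counting a zero at infinity. This gives exactly $S$ zeros, and Sturm's theorem gives the count for $\hat L_-$.

Now let $k>\max(1,k_0)$, and take any sequence of solitons without zeros in the channels, with $L\to\infty$. Outside the channels, $u''=[k-1+(1-\rho)^2]u$. By (6) and the maximum principle, $u$ decays exponentially with the distance from the channels, uniformly in $L$. Along a subsequence it converges, near each channel, to a decaying single-channel solution which does not change sign. By Theorem 1, this limit is $0$, $\pm u_n$ or $\pm u_b$. The uniform decay gives convergence in $H^2$, so local uniqueness identifies $u$ with a coded state. The all-zero limit is excluded, since it would give $u=0$. ∎

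For potential (2), the second part of the theorem yields exactly 24 solitons. Up to reflection and overall sign, they form the eight species of Ref. [5].

## III. Stability of the solitons

Perturbations $\psi=e^{ikz}(u+\phi+iv)$ obey, to first order, $\phi_z=\hat L_-v$ and $v_z=-\hat L_+\phi$. If $G=\hat L_+^{-1}$ exists, modes proportional to $e^{\sigma z}$ satisfy

$$\hat L_-v=\lambda Gv,\qquad \lambda=-\sigma^2 .\tag{8}$$

The continuous spectrum has imaginary $\sigma$. Thus a soliton is *spectrally stable* if all eigenvalues $\lambda$ are real and nonnegative. It is *orbitally stable* if solutions of Eq. (1) which start close to $u$ in $H^1$ stay close to $\{e^{i\theta}u\}$ for all $z$.

We use the classical criterion [10]: a positive soliton is orbitally stable if $Q(\phi)=\langle\hat L_+\phi,\phi\rangle>0$ for all nonzero real $\phi\in H^1$ orthogonal to $u$. The positivity is then uniform, because the continuous spectrum of $\hat L_+$ starts at $k>0$.

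**Theorem 3.** *Let $u$ be a positive soliton in any array, or in setting (b). If $p\ge0$ wherever $\rho<3/2$, then $Q(\phi)>0$ for all nonzero $\phi\perp u$, and $u$ is orbitally stable.*

*Proof.* Put $\phi=u\eta$. Since $\hat L_-u=0$,

$$Q=\int\left[\rho\eta'^2+4\rho^2(\rho-1)\eta^2\right]dx .\tag{9}$$

Let $f(x)$ be the integral of $u\phi$ from the left end of the domain to $x$. Because $\phi\perp u$, it vanishes at both ends. This variable is suggested by the use of the accumulated power as a coordinate, a device employed for other purposes in Ref. [11].

Set $a=2-\frac43\rho$. Then $f'=\rho\eta$, $\rho'=2w\rho$, $a'=-\frac83w\rho$, and Eq. (7) reads $2w'=-a\rho-2p/\rho$. These relations give

$$[2af(wf-\rho\eta)]'=-\left(\tfrac{16}3\rho w^2+a^2\rho+\frac{2ap}{\rho}\right)f^2+\tfrac{16}3\rho^2w\eta f-2a\rho\eta'f-2a\rho^2\eta^2 .$$

Therefore the integrand of (9) equals

$$\rho(\eta'+af)^2+\tfrac43\rho(f'-2wf)^2+\frac{2ap}{\rho}f^2+[2af(wf-\rho\eta)]' .$$

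We use this form only where $a>0$. The function $2\max(a,0)f(wf-\rho\eta)$ is locally absolutely continuous and vanishes at both ends. (At $x=0$ in setting (b), $w\sim1/x$ and $f=O(x^2)$.) Its derivative thus integrates to zero, and

$$\boxed{\begin{aligned}Q={}&\int_{\rho<3/2}\left[\rho(\eta'+af)^2+\tfrac43\rho(f'-2wf)^2+\frac{2ap}{\rho}f^2\right]dx\\&+\int_{\rho\ge3/2}\left[\rho\eta'^2+4\rho^2(\rho-1)\eta^2\right]dx .\end{aligned}}\tag{10}$$

Every term is nonnegative.

Suppose that $Q=0$ and $\phi\ne0$. Then $f'=2wf$ where $\rho<3/2$, and $f'=0$ almost everywhere else. This is a linear first-order equation, so $f$ has no interior zeros. Consequently $p=0$ where $\rho<3/2$.

Let $(x_1,\infty)$ be the rightmost component of that set. By (4), $V=0$ on it. Hence $x_1$ is an interior point, and $\rho(x_1)=3/2$. If $w(x_1)\neq0$, the continuous function $f'=u\phi$ would jump at $x_1$. If $w(x_1)=0$, Eq. (5) gives $k=3/4$, and then $u$ is constant for $x>x_1$. Both cases are impossible. ∎

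Theorem 3 covers all positive solitons in settings (a) and (b). Along a smooth family of them, $\hat L_+\dot u=-\dot ku$ and $\langle u,\dot u\rangle=1/2$. Hence, for $\phi_\perp\perp u$,

$$Q(c\dot u+\phi_\perp)=-\tfrac12c^2\dot k+Q(\phi_\perp),\qquad -2\dot k=\min_{\langle u,\phi\rangle=1}Q(\phi).\tag{11}$$

We turn to the coded states. Define

$$\Lambda=N_n\frac{dP_n}{dk}+N_b\frac{dP_b}{dk},\qquad \nu=\begin{cases}N_n-1,&\Lambda>0,\\ N_n,&\Lambda<0.\end{cases}\tag{12}$$

By Theorem 1, $dP_n/dk>0>dP_b/dk$. Thus $\Lambda$ can vanish only for codes that mix narrow and broad beams.

**Theorem 4.** *Let $\Lambda\ne0$ and let $L$ be large. Eigenvalues are counted with multiplicity.*

*(i) The coded soliton has at least $|S-\nu|$ real eigenvalues $\sigma>0$.*

*(ii) If either $S$ or $\nu$ equals $0$ or $M-1$, it has exactly $|S-\nu|$ of them, and no other unstable eigenvalues.*

*(iii) If $S=\nu=0$, it is orbitally stable.*

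Part (i) is an instance of the Jones–Grillakis bound [12]. Part (ii), which also excludes oscillatory instabilities, is a CQ counterpart of the sign rules known for cubic lattices [13].

*Proof.* As $L\to\infty$, exactly $M$ eigenvalues of $\hat L_-$ tend to zero, and the rest of its spectrum stays above a positive constant. Let $X$ be the span of the corresponding $M$ eigenfunctions. It approaches the span of the $U_j(x-x_j)$.

On these functions the form $\langle G\cdot,\cdot\rangle$ tends to the diagonal matrix with entries $-\frac12dP_j/dk$, because $\hat L_+\partial_kU_j=-U_j$ in an isolated channel. So $G$ is uniformly nondegenerate on $X$, with $N_n$ negative directions. Let $Y$ be the $G$-orthogonal complement of $X$. The projection $\Pi_0$ onto $X$ along $Y$ is then uniformly bounded.

Let $\hat L_0$ be $\hat L_-$ with its $M$ small eigenvalues replaced by zero. It vanishes on $X$ and is uniformly positive on $Y$. The form $\lambda G-\hat L_0$ is block diagonal on $X\oplus Y$, so it has a uniformly bounded inverse on a small fixed circle $|\lambda|=\gamma$. Since $\|\hat L_--\hat L_0\|\to0$, the spectral projection of problem (8),

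$$\Pi=\frac1{2\pi i}\oint_{|\lambda|=\gamma}(\lambda G-\hat L_-)^{-1}G\,d\lambda ,$$

satisfies $\|\Pi-\Pi_0\|\to0$. Its range and kernel are orthogonal with respect to both $G$ and $\hat L_-$.

The range carries all $N_n$ negative directions of $G$, so $G\ge0$ on the kernel. The kernel is close to $Y$, so $\hat L_->0$ there. Eigenvectors in the kernel therefore have $\lambda>0$.

The range contains $u$, and $\langle Gu,u\rangle\to-\Lambda/2$. Passing to the $G$-orthogonal complement of $u$ in the range leaves a problem of dimension $M-1$. Both forms are nondegenerate on this space, $\hat L_-$ with $S$ negative directions and $G$ with $\nu$.

As $\lambda$ decreases from $0$ to $-\infty$, the number of negative directions of $\hat L_--\lambda G$ changes from $S$ to $\nu$. This proves (i). In case (ii) one of the two forms is definite, so they can be diagonalized together. All $\lambda$ are then real, and exactly $|S-\nu|$ are negative.

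In case (iii), $u$ has no zeros. If $N_n=0$, then $\hat L_+>0$. Otherwise $N_n=1$ and $Q(Gu)=\langle Gu,u\rangle<0$. Since $Gu$ is $Q$-orthogonal to $u^\perp$, the form $Q$ is positive on $u^\perp$. ∎

For two channels, part (ii) applies to every code with $\Lambda\neq0$. In the table, "unstable" means exactly one unstable eigenvalue, which is real.

| Species | Code | Result for large $L$ |
|---|---|---|
| Single-sided narrow | $(u_n,0)$ | orbitally stable |
| Single-sided broad | $(u_b,0)$ | orbitally stable |
| Broad symmetric | $(u_b,u_b)$ | orbitally stable |
| Narrow antisymmetric | $(u_n,-u_n)$ | spectrally stable |
| Narrow symmetric | $(u_n,u_n)$ | unstable |
| Broad antisymmetric | $(u_b,-u_b)$ | unstable |
| Unipolar composite | $(u_n,u_b)$ | unstable if $\Lambda<0$; orbitally stable if $\Lambda>0$ |
| Bipolar composite | $(u_n,-u_b)$ | spectrally stable if $\Lambda<0$; unstable if $\Lambda>0$ |

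Thus five species are stable and three are unstable. The assignment found in Ref. [5] corresponds to $\Lambda=d(P_n+P_b)/dk<0$. *This sign holds for rectangular channels of large width $D$, at any fixed $k>3/4$ with $0<\mu\equiv k-V_0<3/4$.*

To prove it, note that inside one such channel $p$ is constant, the intensity at the edges is $p/V_0$, and

$$u'^2=p+\mu\rho-\rho^2+\tfrac13\rho^3 .$$

This cubic has a simple first positive root for $0<p<p_+$, and the root becomes double at some $p=p_+>0$. The root exceeds $p/V_0$, because for $\rho\le p/V_0$ the cubic is at least the positive expression (5). Each $p\in(0,p_+)$ thus gives an even soliton in a channel of some width $D(p)$. This continuous function diverges at both ends of the interval. For large $D$, the two solitons therefore have $p\to0$ and $p\to p_+$.

The first one converges locally to the free soliton with propagation constant $\mu$. The translation mode of that soliton has a node, so $Q<0$ for some fixed, compactly supported $\phi\ge0$. By (11), $\dot k$ stays above a positive constant. This soliton is narrow, and $dP_n/dk$ is bounded.

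The second one is then broad, and it has $P\to\infty$. The trial function $u/P$ in (11) gives $0<-2\dot k\le4\bar\rho^2/P$. Hence $dP_b/dk\to-\infty$, and $\Lambda<0$.

## IV. Bifurcation diagrams

### A. Arbitrary coupling

We now prove Theorem 1.

*Local continuation.* The map $(\phi,\delta k)\mapsto(\hat L_+\phi+\delta k\,u,\langle u,\phi\rangle)$ is Fredholm of index zero, and it is injective by Theorem 3. So every positive soliton continues uniquely and smoothly in $P$. Positivity persists, because zero remains the lowest eigenvalue of $\hat L_-$.

*Compactness.* By (6) and the stationary equation, $\|u\|_{H^2}\le c\sqrt P$. We must show that the power cannot escape to infinity. Let $x_e$ be the right edge of the channel, and let $w_e,\rho_e$ be the values there. If $w_e\le0$, the tail decreases monotonically.

If $w_e>0$, the tail is a piece of a free soliton, so $\rho_e<3/2$. Equation (7) and $p\ge0$ then give $w\ge w_e$ and $\rho\le\rho_e$ for all $x<x_e$. Put $\tilde w=w-w_e$ for $x<x_e$, and $\tilde w=0$ for $x>x_e$. For $x<x_e$, Eq. (5) at the edge gives

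$$\tilde w'+\tilde w^2\le k+V-2\rho+\rho^2-w_e^2\le V+\rho_e .$$

The bound by $V+\rho_e$ is trivial for $x>x_e$. Thus, for every test function $\phi$,

$$0\le\int(\phi'-\tilde w\phi)^2dx\le\int\left[\phi'^2+(V+\rho_e)\phi^2\right]dx ,$$

which means $\rho_e\ge k_0$. The maximum of the tail therefore lies within distance $P/k_0$ of the edge. In either case, $\rho\le P/s$ at distance $s$ beyond the maximum of the tail. The left tail is treated in the same way.

Next, $k$ stays away from zero. Otherwise Eq. (5) would force the tails to vanish uniformly, and then all of $u$, by continuous dependence on the Cauchy data at $x_e$. But $-k$ is the lowest eigenvalue of $-\partial_x^2+V-2\rho+\rho^2$, so this would give $k\to k_0>0$.

Equation (5) now yields uniform exponential decay. Hence the positive solitons with $P$ in a compact subset of $(0,\infty)$ form a compact set.

*Uniqueness.* By the last two steps, the number of positive solitons of power $P$ is finite and independent of $P$. For $P\to0$, write $u=\sqrt P\,y$. Since $\rho\to0$ uniformly, $(k,y)$ tends to the normalized linear ground state $(k_0,y_0)$. That state is simple, so the implicit function theorem applies at $P=0$ to

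$$y''=(k+V-2Py^2+P^2y^4)y,\qquad\|y\|=1 .$$

The number is therefore one, and $\dot k(0)=2\int y_0^4dx>0$.

*Large power.* As $P\to\infty$, the power of a tail must diverge, by (6). That power is at most $\int(k-\rho+\rho^2/3)^{-1/2}d\rho$, taken over the range of $\rho$ in the tail. The integral is bounded when $k$ stays away from $3/4$. Hence $k\to3/4$.

Put $\kappa=2/\sqrt3$, let $m(x)$ be the power to the left of $x$, and define

$$R_\pm=\pm2w+\kappa\rho-\sqrt3 .$$

The equations $R_\pm=0$ describe the two free fronts at $k=3/4$. From (7),

$$\pm\left(e^{\mp\kappa m}R_\pm\right)'=-2e^{\mp\kappa m}\,p/\rho\le0 .\tag{13}$$

Suppose that $k\le3/4$ in setting (a). Then $R_\pm(\mp\infty)=2\sqrt k-\sqrt3\le0$, so $R_\pm\le0$ everywhere, and $|\rho'/\rho|\le\sqrt3$. Integrating (4) from the edge on the same side of the well's bottom gives $p/\rho\ge e^{-\sqrt3d}|V|$, where $d$ is the width of the channel. Integrating (13) with the upper sign gives

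$$\int e^{\kappa(P-m)}\frac p\rho\,dx\le\sqrt3 .$$

These two inequalities bound the power of the right tail, and the left one is bounded likewise. Hence $k>3/4$ for large $P$.

In setting (b), $k_0>3/4$ already. In both settings $k(P)$ first increases but cannot increase forever, so it has a critical point.

*The turning point.* Following a strategy familiar from exact multiplicity theory [14], we show that every critical point is a strict maximum. At such a point, (11) gives $\hat L_+\ge0$, while $\hat L_+\dot u=0$. So $\dot u=u\eta$ is the positive ground state of $\hat L_+$, and

$$(\rho\eta')'=4\rho^2(\rho-1)\eta .\tag{14}$$

The function $\eta$ is bounded, since $\dot u\propto u'$ far in the tails and $u'(0)\ne0$ in setting (b).

Differentiate the stationary equation twice in $P$ and project onto $\dot u$. This gives

$$\tfrac12\ddot k=\int(12\rho^2-20\rho^3)\eta^3dx .$$

Multiplying (14) by $\eta^2$ and integrating gives $2\int\rho^2(1-\rho)\eta^3dx=\int\rho\eta\eta'^2dx$. Combining the two relations,

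$$\ddot k=-12\int\frac{\eta\,q_+q_-}{\rho}\,dx,\qquad q_\pm=\rho(\kappa\rho\eta\pm\eta').\tag{15}$$

Both $q_\pm$ vanish at the ends of the domain, and Eq. (14) implies

$$\pm\left(e^{\mp\kappa m}q_\pm\right)'=2\kappa\rho^2\eta\,e^{\mp\kappa m}R_\pm .\tag{16}$$

By (13), $e^{-\kappa m}R_+$ is nonincreasing and not constant. By (16), its integral with the positive weight $\rho^2\eta$ is zero. So it changes sign once, from plus to minus. Thus $e^{-\kappa m}q_+$ rises from zero and then falls to zero, and $q_+>0$. Reading the same argument from right to left gives $q_->0$.

Hence $\ddot k<0$ at every critical point, and there is only one. The assertions about $\hat L_+$ follow from (11), and the stability follows from Theorem 3. This proves Theorem 1. ∎

Stable broad symmetric beams also exist at every coupling strength.

**Theorem 5.** *In any array, for any $3/4<k\le k_*$, there is a pointwise largest soliton. It is positive and orbitally stable, and it is even if $V$ is even.*

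*Proof.* Let $\bar u=\sqrt{\bar\rho}$ on the smallest interval containing the channels. Continue it outward by the decaying solutions of (5), which exist because $k>3/4$. Its corners are concave, so $\bar u$ is a supersolution. By (5) and (6), it lies above every soliton. It also lies above a positive single-channel soliton, which is a subsolution for the array.

Monotone iteration [15] from $\bar u$ gives a solution $u$ which dominates every subsolution lying below $\bar u$. In particular, $u$ is positive, is the largest soliton, and inherits the symmetry of $V$.

Suppose $\hat L_+$ had a negative lowest eigenvalue, with eigenfunction $\phi>0$. Then $u+\epsilon\phi$ would be a subsolution for small $\epsilon>0$. It would lie below $\bar u$, because $\bar u-u\ge ce^{-\sqrt k|x|}$ and $\phi$ decays faster. This contradicts the maximality of $u$.

So $\hat L_+\ge0$, and any zero mode has a fixed sign. Hence $Q>0$ on $u^\perp$. ∎

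### B. Weak coupling

We return to potential (2) and show that the diagrams of Ref. [5] must be supplemented in two ways.

First, let $3/4<k\le1\le k_0$. The condition on $k_0$ holds if $V_0\ge1+\pi^2/D^2$, as it does in all the examples of Ref. [5].

The linear mode of either channel, scaled to peak intensity 2, is a subsolution, because $k-k_0-2\rho+\rho^2\le0$ for $\rho\le2$. It lies below $\bar u$, whose decay rate is at most $\sqrt k\le\sqrt{k_0}$ once $\bar u^2\le2$. The constant with $\rho=1+\sqrt{1-k}<2$ is a subsolution too. Taking the maximum of the two modes and, between their peaks, of this constant, we obtain a subsolution below $\bar u$. The soliton of Theorem 5 therefore satisfies

$$\rho\ge1+\sqrt{1-k}\quad\text{throughout the barrier, for every }L.\tag{17}$$

The power of this *bridged* soliton is at least $L$, whereas the power of the coded state $(u_b,u_b)$ stays bounded. For large $L$, *two distinct, orbitally stable, broad symmetric solitons coexist at the same $k$*, one with a bright barrier and one with a dark barrier. The bridged state is thus a ninth species. It also shows that the condition $k>1$ in Theorem 2 cannot be dropped.

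Second, Ref. [5] describes the narrow, broad and composite branches as meeting at one point. It reports that narrow symmetric solitons are always unstable, and that broad antisymmetric ones are too, except at very small $L$. Near $k_*$, the actual structure is as follows.

**Theorem 6.** *For large $L$, the symmetric and antisymmetric families each have, near the single-channel turning point, exactly one fold and exactly one point where the composite states branch off. The two points are distinct. Between them, the symmetric solitons are narrow and orbitally stable, and the antisymmetric ones are broad and spectrally stable.*

Here "narrow" and "broad" mean $dP/dk>0$ and $dP/dk<0$. The result agrees with Yang's observation that folds need not switch stability in equations of this type [16]. Analogous branching points appear in the reduced model and the computations of Ref. [7].

*Proof.* Let $u_*$ be the single-channel soliton at $k_*$, which is even by uniqueness. For parity $s=\pm1$, write

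$$u=(u_*+\alpha_1\dot u_*)(x-x_1)+s\,(u_*+\alpha_2\dot u_*)(x-x_2)+r ,$$

with $r$ orthogonal to both translates of $\dot u_*$. The linearization is uniformly invertible on that complement. So $r$ is found by contraction, for complex $(\alpha_1,\alpha_2,k)$ in a fixed neighborhood of $(0,0,k_*)$.

Projection onto the two signed translates leaves analytic equations $F_1=F_2=0$, with $F_2(\alpha_1,\alpha_2,k)=F_1(\alpha_2,\alpha_1,k)$. As $L\to\infty$, $F_j$ converges uniformly, and hence with its derivatives, to the single-channel function

$$F(\alpha_j,k)=\tfrac12(k-k_*)-\tfrac14\ddot k\,\alpha_j^2+\dots$$

The equation $F_1+F_2=0$ determines $k$. Further, $F_1-F_2=(\alpha_1-\alpha_2)H$, where $H$ converges to $-\frac14\ddot k(\alpha_1+\alpha_2)+\dots$. Since $\ddot k<0$, the solutions form two curves that cross once: the diagonal $\alpha_1=\alpha_2=\alpha$, and the composite branch $H=0$. On the diagonal, $P$ increases with $\alpha$, and $k$ has one nondegenerate maximum. Both the fold and the crossing tend to $\alpha=0$.

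On the diagonal, only the two lowest eigenvalues $e_1<e_2$ of $\hat L_+$ are near zero. Their eigenfunctions are even and odd, respectively. The eigenvalue with the parity of $u$ vanishes only at the fold, and the other only at the crossing. By Theorem 1, both are positive at the broad end of the curve and negative at the narrow end. So $e_1$ vanishes first as $\alpha$ decreases, and $e_1<0<e_2$ between the two points.

For $s=1$ the fold comes first. In the window we then have $u>0$, one negative eigenvalue of $\hat L_+$, and $\langle Gu,u\rangle=-\frac12dP/dk<0$. Orbital stability follows as in Theorem 4(iii).

For $s=-1$ the crossing comes first, so the window is on the broad side. The soliton has one node, by the argument of Theorem 2. On odd functions $\hat L_+>0$ and $\hat L_-\ge0$, so $\lambda\ge0$.

On even functions, each of $\hat L_\pm$ has one negative eigenvalue, which tends to zero, and is otherwise uniformly positive. Let $\varphi$ be the normalized eigenfunction for $e_1$. Its overlap with the ground state of $\hat L_-$ stays away from zero, because $\langle u_*,\dot u_*\rangle=1/2$. Hence $\hat L_-+\varphi\langle\varphi,\cdot\rangle$ is uniformly positive. Moreover,

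$$-G=|e_1|^{-1}\varphi\langle\varphi,\cdot\rangle+O(1).$$

It follows that $T=\hat L_--\gamma G$ is positive for a small fixed $\gamma>0$ and large $L$.

Problem (8) now says that $1/(\lambda-\gamma)$ is an eigenvalue of the self-adjoint operator $T^{-1/2}GT^{-1/2}$. Its positive eigenvalues give $\lambda>\gamma$. It has exactly one negative eigenvalue, $\theta$. Since $\hat L_-=T+\gamma G$ has a negative direction, $1+\gamma\theta<0$. Thus $\lambda=\gamma+1/\theta$ is positive as well. ∎

## V. Conclusion

Identity (10) shows that a nodeless CQ beam is stable whenever its low-intensity part is under nonnegative pressure. Together with formula (15), it gives the complete diagram of fundamental solitons for any single-well channel. To our knowledge, this had been proved only for the delta-function channel. The same diagram describes antisymmetric solitons in two sufficiently deep rectangular channels, at any separation.

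For weakly coupled arrays, these results give a classification of the fundamental states and a count of their unstable modes. In particular, for $\max(3/4,k_0)<k<k_*$, all $2^N-1$ in-phase patterns of broad beams and empty channels are orbitally stable. For two channels, the eight numerically known species are established, and the bridged soliton and two stability windows are added to them.

Several questions are left open. The separation required in Theorems 2, 4 and 6 is not explicit. For sign-changing states, only spectral stability is proved against general perturbations. The sign of $d(P_n+P_b)/dk$, which selects the stable composite state, is determined only for wide rectangular channels. The stability exchange at very small $L$ and the formation of breathers, both observed in Ref. [5], are not treated here.

## References

[1] B. V. Gisin, R. Driben and B. A. Malomed, J. Opt. B **6**, S259 (2004).

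[2] F. Genoud, B. A. Malomed and R. M. Weishäupl, Nonlinear Anal. **133**, 28 (2016); arXiv:1409.6511.

[3] J. B. McLeod, C. A. Stuart and W. C. Troy, Differential Integral Equations **16**, 1025 (2003).

[4] C. A. Stuart, J. Eur. Math. Soc. **8**, 399 (2006); N. Fukaya, M. Ikeda and H. Kikuchi, "Stability of standing waves for all frequencies to nonlinear Schrödinger equations with potentials in one dimension," Partial Differ. Equ. Appl.

[5] Z. Birnbaum and B. A. Malomed, Physica D **237**, 3252 (2008); arXiv:0802.0667.

[6] E. Kirr, P. G. Kevrekidis, E. Shlizerman and M. I. Weinstein, SIAM J. Math. Anal. **40**, 566 (2008); E. Kirr, P. G. Kevrekidis and D. E. Pelinovsky, Commun. Math. Phys. **308**, 795 (2011).

[7] M. Curran, R. Marangell, J. L. Marzuola, Y. Muda and H. Susanto, arXiv:2612.01005.

[8] L. Bengel and B. de Rijk, arXiv:2502.02467.

[9] J. D. Morgan III and B. Simon, Int. J. Quantum Chem. **17**, 1143 (1980); E. M. Harrell, Commun. Math. Phys. **75**, 239 (1980).

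[10] M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986); M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987).

[11] R. D. Benguria and M. Loss, Contemp. Math. **362**, 53 (2004).

[12] C. K. R. T. Jones, Ergodic Theory Dynam. Systems **8**\*, 119 (1988); M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988).

[13] T. Kapitula, P. G. Kevrekidis and B. A. Malomed, Phys. Rev. E **63**, 036604 (2001); D. E. Pelinovsky, P. G. Kevrekidis and D. J. Frantzeskakis, Physica D **212**, 1 (2005).

[14] P. Korman, Y. Li and T. Ouyang, Proc. Roy. Soc. Edinburgh A **126**, 599 (1996).

[15] D. H. Sattinger, Indiana Univ. Math. J. **21**, 979 (1972).

[16] J. Yang, Phys. Rev. E **85**, 037602 (2012).
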